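\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A complete quantum to classical reduction]{A complete quantum to classical reduction for generalized flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov-Witten invariants. Quantum cohomology. Quantum $K$-theory. Flag varieties.}

\begin{abstract}
We extend the vanishing theorem of Leung and Li from simple roots to all order ideals of positive roots, and we remove the equality hypothesis from their reduction formula. The new formula lowers the degree of every three-pointed, genus zero Gromov-Witten invariant of $G/B$ of nonzero degree, and it lifts to equivariant $K$-theory. We also show that, for $k\le N/2$, the highest power of $q_k$ in a quantum product of two Schubert classes of $F\ell_N$ has order $k\log(N/k)$.
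\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/B$ be the complete flag variety of a simply-connected complex simple Lie group $G$, with maximal torus $T\subset B$ and Weyl group $W$. The equivariant quantum cohomology ring $QH_T^*(X)$ has a basis of Schubert classes, which multiply as
$$\sigma^u\star\sigma^v=\sum_{w\in W,\ \lambda\in Q^\vee}N_{u,v}^{w,\lambda}q^\lambda\sigma^w .$$
Here the coroot lattice $Q^\vee$ is identified with $H_2(X,\mathbb Z)$. The coefficients are special values of the three-pointed, genus zero Gromov-Witten invariants $\langle a,b,c\rangle_\lambda$. Those with $\lambda=0$ are classical intersection numbers. Setting the equivariant parameters to zero gives the ordinary ring $QH^*(X)$.

Let $\Delta\subset R^+$ be the simple and the positive roots. For $\beta\in R^+$, put $\sgn_\beta(w)=1$ if $w(\beta)<0$, and $\sgn_\beta(w)=0$ otherwise. To a quadruple $(u,v,w,\lambda)$ we attach the integers
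$$\delta_\beta:=\sgn_\beta(u)+\sgn_\beta(v)-\sgn_\beta(w)-\langle\beta,\lambda\rangle,\qquad \beta\in R^+ .$$
The main theorem of Leung and Li \cite[Theorem 1.1]{LL2} makes two assertions about a simple root $\alpha$. If $\delta_\alpha<0$, then $N_{u,v}^{w,\lambda}=0$. If $\delta_\alpha=0$ and $\langle\alpha,\lambda\rangle>0$, then $N_{u,v}^{w,\lambda}$ equals a structure constant of degree $\lambda-\alpha^\vee$. They deduce that in type $A$ every $N_{u,v}^{w,\lambda}$ with $u$ Grassmannian is classical. For general $u$ the reduction can halt at a nonzero degree, because nothing is asserted when $\delta_\alpha>0$.

We strengthen both assertions. A subset $I\subset R^+$ is an \emph{order ideal} if $\beta\in I$, $\alpha\in\Delta$ and $\beta-\alpha\in R^+$ imply $\beta-\alpha\in I$. For $\alpha\in\Delta$, let $\pi:X\to G/P_\alpha$ be the associated $\mathbb P^1$-bundle, let $h_\alpha$ be the equivariant first Chern class of its relative tangent bundle, and put $\partial=\pi^*\pi_*$. Thus $\partial\sigma^w=\sigma^{ws_\alpha}$ if $\sgn_\alpha(w)=1$, and $\partial\sigma^w=0$ otherwise. We use the convention $\langle q^\nu a,b,c\rangle_\mu=\langle a,b,c\rangle_{\mu-\nu}$.

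\begin{thm}\label{main}
The following hold in $QH_T^*(X)$.
\begin{enumerate}
\item $N_{u,v}^{w,\lambda}=0$ unless $\sum_{\beta\in I}\delta_\beta\ge0$ for every order ideal $I\subset R^+$.
\item Let $\alpha\in\Delta$ satisfy $\langle\alpha,\lambda\rangle>0$, and put $\mu=\lambda-\alpha^\vee$. For all $a,b,c\in H_T^*(X)$,
\begin{equation}\label{red}
\begin{split}
\langle a,b,c\rangle_\lambda={}&\langle a,\partial b,\partial c\rangle_\mu+\langle\partial a,b,\partial c\rangle_\mu+\langle\partial a,\partial b,c\rangle_\mu\\
&-\langle h_\alpha\star\partial a,\partial b,\partial c\rangle_\mu .
\end{split}
\end{equation}
If $\langle\alpha,\lambda\rangle\ge2$, each of the first three terms on the right equals the left side.
\end{enumerate}
\end{thm}

The theorem of Leung and Li is the case $I=\{\alpha\}$ of (1) together with the case $\delta_\alpha=0$ of (2). In simply-laced types, (1) and the dimension equation imply every homogeneous linear inequality in the $\delta_\beta$ that holds for all nonzero structure constants of $QH^*(X)$; see Proposition \ref{optimal}.

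Formula \eqref{red} has a counterpart for the equivariant $K$-theoretic Gromov-Witten invariants $\langle a,b,c\rangle^K_\lambda$. Let $\cO^w\in K_T(X)$ be the Schubert structure sheaves and let $D=\pi^*\pi_*$ be the Demazure operator. The class $L=1-\cO^{s_\alpha}$ is a line bundle, so it is invertible in the quantum $K$-ring $K_T(X)[[q]]$. Write $q_\alpha=q^{\alpha^\vee}$, and define $M_\alpha$ and $\Theta_\alpha$ by
$$\cO^{s_\alpha}\star\cO^{s_\alpha}=\cO^{s_\alpha}\cdot\cO^{s_\alpha}+q_\alpha M_\alpha,\qquad L\star L\star\Theta_\alpha=M_\alpha .$$
The element $M_\alpha$ is a polynomial in $q$. It is given by the Chevalley formula of \cite{LNS}, and in type $A$ it is a single line bundle (Remark \ref{explicit}). At $q=0$ the element $\Theta_\alpha$ is the relative tangent bundle of $\pi$.

\begin{thm}\label{mainK}
Let $\alpha\in\Delta$ satisfy $\langle\alpha,\lambda\rangle>0$, and put $\mu=\lambda-\alpha^\vee$. For all $a,b,c\in K_T(X)$,
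\begin{equation}\label{redK}
\langle a,b,c\rangle^K_\lambda=\langle Da,Db,Dc\rangle^K_\mu+\big\langle\Theta_\alpha\star(a-Da),\,b-Db,\,c-Dc\big\rangle^K_\mu .
\end{equation}
The last term vanishes if $\langle\alpha,\lambda\rangle\ge2$.
\end{thm}

Every nonzero effective degree pairs positively with some simple root. Hence these reductions halt only in degree zero.

\begin{cor}\label{complete}
Let $P\subset G$ be any parabolic subgroup. Repeated use of \eqref{red} and of the quantum Chevalley formula expresses every three-pointed, genus zero Gromov-Witten invariant of $G/P$ as a linear combination of classical intersection numbers on $G/B$. Likewise, \eqref{redK} computes all the $K$-theoretic invariants from the classical ring $K_T(G/B)$ and the elements $M_\alpha$.
\end{cor}

The ``quantum to classical'' principle was established for Grassmannians by Buch, Kresch and Tamvakis \cite{BKT}. It was carried over to equivariant $K$-theory by Buch and Mihalcea \cite{BM}, and to all cominuscule varieties in that setting by Chaput and Perrin \cite{CP}. For a general $G/B$, the theorem of Leung and Li was made equivariant by Huang and Li \cite{HL}. Samuel \cite{Sa} has recently extended it to triple Schubert calculus. These extensions keep the hypothesis $\delta_\alpha=0$. The case $\lambda=\alpha^\vee$ of Theorem \ref{mainK} is due to Li and Mihalcea \cite{LM}; see also \cite{BCX}.

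For $\lambda=0$, Theorem \ref{main}(1) is Purbhoo's criterion for a ``doomed'' root game \cite{Pu}. Our proof adapts his tangent space argument, which has quantum precedents in the work of Belkale \cite{Be} and of Belkale and Kumar \cite{BK}. The idea of deducing identities from a filtration of the quantum ring is taken from \cite{LL1,LL2}.

As an application we bound the degrees occurring in quantum products on the variety $F\ell_N$ of complete flags in $\mathbb C^N$. Let $d(N,k)$ be the largest exponent of $q_k$ in any product of two Schubert classes in $QH^*(F\ell_N)$. By duality, $d(N,k)=d(N,N-k)$.

\begin{thm}\label{degree}
For $1\le k\le N/2$,
$$k\Big\lfloor\log_2\frac Nk\Big\rfloor\ \le\ d(N,k)\ <\ 2k\Big(1+\ln\frac N{2k}\Big).$$
\end{thm}

The two bounds differ by a factor less than $4$. In comparison, the inequalities $\langle\alpha,\lambda\rangle\le2$ that come from simple roots give $d(N,k)\le k(N-k)$. Degrees in products on Grassmannians were studied by Yong \cite{Yo} and determined by Postnikov \cite{Po1}. A description of the degrees on $F\ell_N$ by paths is given in \cite{Po2}.

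One would like every Gromov-Witten invariant of $G/B$ to be a single classical intersection number on $G/B$. This is false already for $F\ell_5$, as we show in Example \ref{five}, so linear combinations cannot be avoided in Corollary \ref{complete}. Our combinations may involve signs, and they do not give a positive rule.

\section{Proofs of theorems}

Section 2.1 collects notation. Theorems \ref{main} and \ref{mainK} are proved in sections 2.2 and 2.3, and the applications are given in section 2.4.

\subsection{Notations}

Let $w_0$ be the longest element of $W$, let $B^-$ be the opposite Borel subgroup, and let $\rho$ be half the sum of the positive roots. We write $\lambda=\sum_{\gamma\in\Delta}\lambda_\gamma\gamma^\vee$ and order degrees coefficientwise. Invariants of degree $\lambda$ vanish unless $\lambda\ge0$. Since the invariant form is positive definite,
\begin{equation}\label{pos}
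\lambda\ge0,\ \lambda\neq0\quad\Longrightarrow\quad\lambda_\gamma>0\text{ and }\langle\gamma,\lambda\rangle>0\text{ for some }\gamma\in\Delta .
\end{equation}

Put $X^u=\overline{B^-uB/B}$ and $X_w=\overline{BwB/B}=w_0X^{w_0w}$. Then $\sigma^u=[X^u]$ and $N_{u,v}^{w,\lambda}=\langle\sigma^u,\sigma^v,[X_w]\rangle_\lambda$. Cohomology has rational coefficients. For $\lambda\ge0$, the moduli space $\overline M=\overline M_{0,3}(X,\lambda)$ is an irreducible projective variety. The maps with domain $\mathbb P^1$ form a smooth dense open subset, whose tangent space at $f$ is $H^0(\mathbb P^1,f^*T_X)$ \cite{FP,KP}.

Let $\varepsilon_\lambda(A)$ denote the coefficient of $q^\lambda\sigma^{w_0}$ in $A\in QH^*_T(X)$. The Frobenius property of the quantum product gives
\begin{equation}\label{trace}
\langle a,b,c\rangle_\lambda=\varepsilon_\lambda(a\star b\star c).
\end{equation}
The class $h_\alpha$ differs from $\sum_{\gamma\in\Delta}\langle\alpha,\gamma^\vee\rangle\sigma^{s_\gamma}$ by an equivariant constant. So the equivariant quantum Chevalley formula \cite{Mi} reads
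\begin{equation}\label{chev}
h_\alpha\star\sigma^u=h_\alpha\cup\sigma^u+\sum_\beta\langle\alpha,\beta^\vee\rangle\,q^{\beta^\vee}\sigma^{us_\beta},
\end{equation}
where $\beta$ runs over the positive roots with $\ell(us_\beta)=\ell(u)+1-\langle2\rho,\beta^\vee\rangle$. As $\ell(s_\beta)\le\langle2\rho,\beta^\vee\rangle-1$, these roots satisfy $\ell(u)=\ell(us_\beta)+\ell(s_\beta)$.

For $\alpha\in\Delta$, we call $\sgn_\alpha(w)+\langle\alpha,\lambda\rangle$ the \emph{$\alpha$-grade} of $q^\lambda\sigma^w$, and also of $q^\lambda\cO^w$. The Schubert classes with $\sgn_\alpha(w)=0$ span the image of $\pi^*$, in cohomology and in $K$-theory.

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The vanishing}
Put $(u_1,u_2,u_3)=(u,v,w_0w)$. Since $\sgn_\beta(w_0w)=1-\sgn_\beta(w)$, we must show that $N_{u,v}^{w,\lambda}\ne0$ implies
\begin{equation}\label{ineq}
\sum_{\beta\in I}\big(\langle\beta,\lambda\rangle+1\big)\le\sum_{i=1}^3\sum_{\beta\in I}\sgn_\beta(u_i).
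\end{equation}

Let $\Omega_i^\circ\subset X\times X$ be the $G$-orbit of $(u_iB,w_0B)$, and let $\Omega_i$ be its closure. The fibers of the second projection $\Omega_i\to X$ over $w_0B$ and $B$ are $X^{u_i}$ and $w_0X^{u_i}$. Consider
$$\mathcal X=\{(f,y_1,y_2,y_3)\in\overline M\times X^3\mid(\ev_i(f),y_i)\in\Omega_i\text{ for }i=1,2,3\},$$
with its projection $p:\mathcal X\to X^3$. The first projections $\Omega_i\to X$ are locally trivial. Hence $\mathcal X$ is irreducible, and its equivariant class is the product of the pull-backs of the classes $[\Omega_i]$. It follows that the restriction of $p_*[\mathcal X]\in H_T^*(X^3)$ to the fixed point $(w_0B,w_0B,B)$ is $N_{u,v}^{w,\lambda}$.

Suppose $N_{u,v}^{w,\lambda}\ne0$. Then $p_*[\mathcal X]\neq0$, so $p$ is generically finite onto its image. Therefore $dp$ is injective at a general point $(f,y_1,y_2,y_3)$ of $\mathcal X$. At such a point, $f$ has domain $\mathbb P^1$ with marked points $z_1,z_2,z_3$, and $f(z_i)$ lies in the cell $C_i=\{x\mid(x,y_i)\in\Omega_i^\circ\}$. Injectivity of $dp$ means that
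\begin{equation}\label{inj}
H^0(\mathbb P^1,f^*T_X)\longrightarrow\bigoplus_{i=1}^3T_{f(z_i)}X\big/T_{f(z_i)}C_i
\end{equation}
is injective.

Since $I$ is an order ideal, the root spaces $\mathfrak g_{-\beta}$ with $\beta\in I$ span a $B$-submodule of $\mathfrak g/\mathfrak b$. It defines a $G$-stable subbundle $E\subset T_X$. The bundle $f^*E$ has rank $|I|$ and degree $\sum_{\beta\in I}\langle\beta,\lambda\rangle$. By Riemann-Roch, $\dim H^0(\mathbb P^1,f^*E)$ is at least the left side of \eqref{ineq}.

Now translate the pair $(f(z_i),y_i)$ to $(B,u_i^{-1}w_0B)$. The cell $C_i$ becomes $u_i^{-1}B^-u_iB/B$, whose tangent space at $B$ is spanned by the $\mathfrak g_{-\beta}$ with $\sgn_\beta(u_i)=0$. So the fiber of $E$ has an image of dimension $\sum_{\beta\in I}\sgn_\beta(u_i)$ in the $i$-th summand of \eqref{inj}. Restricting \eqref{inj} to $H^0(\mathbb P^1,f^*E)$ proves \eqref{ineq}, and with it part (1).

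\subsubsection{The reduction}
Fix $\alpha\in\Delta$ and write $h=h_\alpha$. Let $F_k\subset QH_T^*(X)$ be the span, over the equivariant parameters, of the elements $q^\lambda\sigma^w$ of $\alpha$-grade at most $k$. Part (1) for $I=\{\alpha\}$ says that $F_k\star F_l\subset F_{k+l}$. Note that $H_T^*(X)\subset F_1$, and that $\ker\partial=\operatorname{im}\pi^*\subset F_0$. Since $\sgn_\alpha(w_0)=1$,
\begin{equation}\label{kill}
\varepsilon_\lambda(F_k)=0\qquad\text{for }k\le\langle\alpha,\lambda\rangle .
\end{equation}
The next lemma is essentially contained in \cite{LL1,HL}.

\begin{lemma}\label{split}
We have $h\star h-4q_\alpha\in F_0$. For every $a\in H_T^*(X)$, the element $a_0:=a-\frac12h\star\partial a$ lies in $F_0$.
\end{lemma}

\begin{proof}
By \eqref{chev}, $h\star h=h\cup h+\sum_{\gamma\in\Delta}\langle\alpha,\gamma^\vee\rangle^2q_\gamma$. The class $h\cup h$ is pulled back from $G/P_\alpha$, and $q_\gamma\in F_0$ for $\gamma\ne\alpha$. This proves the first claim.

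Since $\partial h=2$, the class $a-\frac12h\cup\partial a$ is killed by $\partial$. So it suffices to show that if $u(\alpha)>0$, then each term $q^{\beta^\vee}\sigma^{us_\beta}$ in \eqref{chev} with nonzero coefficient lies in $F_0$. This is clear when $\langle\alpha,\beta^\vee\rangle<0$. If $\langle\alpha,\beta^\vee\rangle>0$, then $s_\beta(\alpha)<0$. The equality $\ell(u)=\ell(us_\beta)+\ell(s_\beta)$ would then force $u(\alpha)<0$, so this case does not occur.
\end{proof}

Write $a=\frac12h\star\partial a+a_0$, and similarly for $b$ and $c$. In the expansion of $a\star b\star c$, the terms with at most one factor $h$ lie in $F_1$. Hence $a\star b\star c\equiv\frac14h\star h\star S$ modulo $F_1$, where
\begin{align*}
S&=\tfrac12h\star\partial a\star\partial b\star\partial c+a_0\star\partial b\star\partial c+\partial a\star b_0\star\partial c+\partial a\star\partial b\star c_0\\
&=a\star\partial b\star\partial c+\partial a\star b\star\partial c+\partial a\star\partial b\star c-h\star\partial a\star\partial b\star\partial c .
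\end{align*}
As $S\in F_1$, Lemma \ref{split} gives
$$a\star b\star c\equiv q_\alpha S\pmod{F_1}.$$
If $\langle\alpha,\lambda\rangle\ge1$, we apply $\varepsilon_\lambda$ and obtain \eqref{red} from \eqref{trace} and \eqref{kill}.

In the same way, $b\star c\equiv q_\alpha\,\partial b\star\partial c$ modulo $F_1$. Hence $a\star b\star c\equiv q_\alpha\,a\star\partial b\star\partial c$ modulo $F_2$. For $\langle\alpha,\lambda\rangle\ge2$ this yields $\langle a,b,c\rangle_\lambda=\langle a,\partial b,\partial c\rangle_\mu$, and the other two equalities follow by symmetry. This completes the proof of Theorem \ref{main}. \qed

\subsubsection{Optimality of the inequalities}
Every nonzero structure constant of the ordinary ring $QH^*(X)$ satisfies the dimension equation $\sum_{\beta\in R^+}\delta_\beta=0$.

\begin{prop}\label{optimal}
Let $G$ be simply laced. Let $c_\beta$ be real numbers such that $\sum_{\beta\in R^+}c_\beta\delta_\beta\ge0$ for every nonzero structure constant of $QH^*(X)$. Then this inequality is the sum of a multiple of the dimension equation and a non-negative combination of the inequalities in Theorem \ref{main}(1).
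\end{prop}

\begin{proof}
It suffices to show that $c_\beta\ge c_{\beta+\alpha}$ whenever $\alpha\in\Delta$ and $\beta,\beta+\alpha\in R^+$. Indeed, the sets $\{\beta\mid c_\beta\ge t\}$ are then order ideals, and $c$ is a constant plus a non-negative combination of their indicator functions.

The roots in the plane spanned by $\alpha$ and $\beta$ form a system $\Psi$ of type $A_2$, with base $\{-\beta,\beta+\alpha\}$. This base extends to a base of the whole root system, so some $u\in W$ maps it into $\Delta$. Then $u(\alpha)>0$, and $N_{u,s_\alpha}^{us_\alpha,0}=1$ by the Chevalley formula. For this structure constant, $\delta_\alpha=0$ and
$$\delta_\gamma=\sgn_\gamma(u)-\sgn_{s_\alpha(\gamma)}(u)\qquad(\gamma\ne\alpha).$$
If $\gamma\notin\Psi$, then $u(\gamma)$ and $us_\alpha(\gamma)$ have the same sign, since they have the same nonzero coefficient on some simple root outside $u(\Psi)$. So $\delta_\beta=1$, $\delta_{\beta+\alpha}=-1$, and all other $\delta_\gamma$ vanish.
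\end{proof}

\subsection{Proof of Theorem \ref{mainK}}

Write $K=K_T(X)$. In this subsection $\star$ is the quantum $K$-product on $K[[q]]$. It preserves $K[q]$, by \cite{ACT,K1}.

\subsubsection{The filtration in $K$-theory}
We use the following three results.
\begin{enumerate}
\item[(a)] The span of those $q^\lambda\cO^w$ whose $\gamma$-grade is at most $0$ for all $\gamma\in\Delta$ is a subring of $K[q^{\pm1}]$. It is the image of the $K$-homology ring of the affine Grassmannian under the $K$-theoretic Peterson map \cite{K1,CL}.
\item[(b)] Let $\varpi$ be a minuscule fundamental coweight, and let $v\in W$ be the element with $\sgn_\beta(v)=\langle\beta,\varpi\rangle$ for all $\beta\in R^+$. Then
$$\cO^v\star v(\cO^w)=q^{\varpi-w^{-1}(\varpi)}\cO^{vw}\qquad(w\in W),$$
where $v(\,\cdot\,)$ is the left action of $v$ on $K$ \cite[Theorem 1.1]{IKN}.
\item[(c)] For $\alpha\in\Delta$, there is a ring homomorphism $\kappa$ from $K[q]$ to the quantum $K$-ring of $G/P_\alpha$ that equals $\pi_*$ on $K$, sends $q_\alpha$ to $1$, and fixes the other $q_\gamma$ \cite[Theorem 2.19]{K2}. The analogous statement holds for every $G/P$.
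\end{enumerate}
The following lemma is a formal consequence of (a) and (b).

\begin{lemma}\label{Kfilt}
For each $\gamma\in\Delta$, every term of $\cO^u\star\cO^v$ has $\gamma$-grade at most $\sgn_\gamma(u)+\sgn_\gamma(v)$.
\end{lemma}

\begin{proof}
For a coweight $\nu$, let $V_\nu\subset K[q^{\pm1}]$ be the span of the $q^\lambda\cO^w$ whose $\gamma$-grade is at most $\langle\gamma,\nu\rangle$ for every $\gamma\in\Delta$. The left action of $W$ preserves $V_\nu$, because it preserves the classes pulled back from each $G/P_\gamma$.

In the situation of (b) we have $\sgn_\gamma(vw)=\sgn_\gamma(w)+\langle w(\gamma),\varpi\rangle$. So the bijection $(w,\lambda)\mapsto(vw,\lambda+\varpi-w^{-1}(\varpi))$ raises the $\gamma$-grade by exactly $\langle\gamma,\varpi\rangle$. Hence multiplication by $\cO^v$ maps $V_\eta$ onto $V_{\eta+\varpi}$ for all $\eta$.

Every coweight $\nu$ is congruent modulo $Q^\vee$ to zero or to such a $\varpi$. Thus there is an element $z_\nu$ with $z_\nu\star V_\eta=V_{\eta+\nu}$ for all $\eta$. By (a),
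$$V_\nu\star V_\eta=z_\nu\star z_\eta\star V_0\star V_0\subset V_{\nu+\eta}.$$
The lemma follows on taking $\nu$ and $\eta$ to record the grades of the two factors.
\end{proof}

\subsubsection{Two lemmas}
Extend the Euler characteristic $\chi$ linearly in $q$. For $A=\sum_\nu q^\nu A_\nu\in K[[q]]$, put $\tau_\lambda(A)=\sum_{\nu\le\lambda}\chi(A_\nu)$. The pairing $((a,b))=\sum_\lambda q^\lambda\langle a,b,1\rangle^K_\lambda$ is invariant for $\star$, and $((a\star b,c))=\sum_\lambda q^\lambda\langle a,b,c\rangle^K_\lambda$ \cite{Gi}. Moreover, $\langle a,1,1\rangle^K_\lambda=\chi(a)$ for all $\lambda\ge0$ (see \cite{BCLM}). Therefore
\begin{equation}\label{traceK}
\langle a,b,c\rangle_\lambda^K=\tau_\lambda(a\star b\star c).
\end{equation}

Fix $\alpha\in\Delta$. Let $F_k\subset K[[q]]$ now denote the set of series all of whose terms have $\alpha$-grade at most $k$. Lemma \ref{Kfilt} gives $F_k\star F_l\subset F_{k+l}$. In an element of $F_k$, the coefficient of any monomial in the variables $q_\gamma$, $\gamma\neq\alpha$, is a polynomial in $q_\alpha$. So $\kappa$ extends to the ring $\bigcup_kF_k$. Put $J_k=F_k\cap\ker\kappa$. Then $F_k\star J_l\subset J_{k+l}$. The class $L$ and all classes $a-Da$ with $a\in K$ lie in $J_1$.

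\begin{lemma}\label{killK}
If $k\le\langle\alpha,\lambda\rangle+1$, then $\tau_\lambda(J_k)=0$.
\end{lemma}

\begin{proof}
Let $A\in J_k$. Since $\chi(\kappa(A))=0$, the sum of $\chi(A_\nu)$ over all $\nu$ with $\nu_\gamma\le\lambda_\gamma$ for $\gamma\ne\alpha$ is zero. This sum differs from $\tau_\lambda(A)$ by the terms with $\nu_\alpha>\lambda_\alpha$. For these, $\langle\alpha,\nu\rangle\ge\langle\alpha,\lambda\rangle+2>k$, and so $A_\nu=0$.
\end{proof}

\begin{lemma}\label{divide}
We have $M_\alpha\in K[q]\cap F_0$ and $J_1=L\star F_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{Kfilt}, a degree $\nu\ne0$ that occurs in $L\star L$ satisfies $\langle\gamma,\nu\rangle\le0$ for all $\gamma\ne\alpha$. Thus $\nu_\alpha>0$ by \eqref{pos}. So $L\star L-L\cdot L=q_\alpha M_\alpha$ is divisible by $q_\alpha$. It lies in $F_2$, which proves the first claim.

Put $K'=\pi^*K_T(G/P_\alpha)$. The line bundle $L$ has degree $-1$ on the fibers of $\pi$, so $K=K'\oplus K'L$. Consider first the quotient ring $K[q_\alpha]$, obtained by setting $q_\gamma=0$ for $\gamma\ne\alpha$. In this ring the product of an element of $K'$ with an element of $K$ is classical, since it lies in $F_1$ and $q_\alpha$ has grade $2$. For the same reason $M_\alpha$ reduces to an element $U\in K'$.

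Applying $\kappa$ to $L\star L=L\cdot L+q_\alpha U$ gives $U=-D(L\cdot L)$. This is the line bundle $\pi^*R^1\pi_*(L^{\otimes2})$, so it is a unit of $K'$. Hence $q_\alpha$ is a quadratic $\star$-polynomial in $L$ over $K'$. It follows that an element of $K[q_\alpha]$ of grade at most $k$ is a $\star$-polynomial in $L$ over $K'$ of degree at most $k$. If it is killed by $\kappa$, its constant term is zero. It is then $L$ times an element of grade at most $k-1$.

Now let $A\in J_1$ have order $m$ in the variables $q_\gamma$, $\gamma\neq\alpha$. Write its part of order $m$ as $\sum_\nu q^\nu A_\nu$, with $\nu_\alpha=0$ and $A_\nu\in K[q_\alpha]$. Each $A_\nu$ is killed by $\kappa$ and has grade at most $1-\langle\alpha,\nu\rangle$. So $A_\nu=L\star g_\nu$ in the quotient ring, for some $g_\nu\in K[q_\alpha]$ with $q^\nu g_\nu\in F_0$. The element $A-L\star\sum_\nu q^\nu g_\nu$ lies in $J_1$ and has order greater than $m$. Iterating gives $A\in L\star F_0$. The reverse inclusion is clear.
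\end{proof}

\subsubsection{Proof of Theorem \ref{mainK}}
Put
$$A=Da\star Db\star Dc\in F_0,\qquad C=(a-Da)\star(b-Db)\star(c-Dc).$$
Expand $a\star b\star c$ using $a=Da+(a-Da)$, and similarly for $b$ and $c$. Each term other than $A$ and $C$ has one or two factors in $J_1$ and its remaining factors in $F_0$. Hence $a\star b\star c-A-C\in J_2$. Also $(1-q_\alpha)A\in J_2$.

By Lemma \ref{divide}, $C=L\star L\star L\star g$ for some $g\in F_0$. Thus $\Theta_\alpha\star C=M_\alpha\star L\star g\in J_1$, and
$$C-q_\alpha\Theta_\alpha\star C=(L\star L-q_\alpha M_\alpha)\star L\star g=(L\cdot L)\star L\star g\in J_2,$$
because the classical product $L\cdot L$ lies in $F_1$. Altogether,
$$a\star b\star c\equiv q_\alpha(A+\Theta_\alpha\star C)\pmod{J_2}.$$
If $\langle\alpha,\lambda\rangle\ge1$, we apply $\tau_\lambda$ and obtain \eqref{redK} from \eqref{traceK} and Lemma \ref{killK}. If $\langle\alpha,\lambda\rangle\ge2$, then $\langle\alpha,\mu\rangle\ge0$, and the same lemma gives $\tau_\mu(\Theta_\alpha\star C)=0$. \qed

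\begin{remark}\label{explicit}
Suppose that the fundamental coweight $\varpi$ dual to $\alpha$ is minuscule, as it always is in type $A$. Then $M_\alpha$ is the line bundle $U$. Otherwise, let $\nu$ be a minimal degree occurring in $q_\alpha(M_\alpha-U)\in J_2$. We know that $\langle\gamma,\nu\rangle\le0$ for $\gamma\ne\alpha$. If $\langle\alpha,\nu\rangle\le1$, then $\varpi-\nu$ would be a dominant coweight below $\varpi$, which is impossible. So $\langle\alpha,\nu\rangle=2$, the coefficient of $q^\nu$ lies in $K'$, and no other degree in $\nu+\mathbb Z\alpha^\vee$ occurs. Applying $\kappa$ shows that this coefficient is zero, a contradiction.
\end{remark}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{complete}]
Every invariant of $G/P$ is an invariant of $G/B$. In cohomology this is the Peterson-Woodward comparison formula \cite{Wo}; see \cite{HL} for its equivariant form. In $K$-theory it follows from (c) and from \eqref{traceK}, which also holds on $G/P$: pull the classes back, and lift the degree with sufficiently large coefficients on the simple coroots of $P$.

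On $G/B$, let $\lambda\ge0$ be nonzero and choose $\alpha$ with $\langle\alpha,\lambda\rangle>0$, using \eqref{pos}. Once $h_\alpha\star\partial a$ is expanded by \eqref{chev}, all terms on the right of \eqref{red} have degree at most $\lambda-\alpha^\vee$. The right side of \eqref{redK} depends only on $M_\alpha$ and on the quantum product in degrees at most $\lambda-\alpha^\vee$. That part of the product is determined by the invariants of those degrees. Both claims follow by induction on $\sum_\gamma\lambda_\gamma$.
\end{proof}

From now on $X=F\ell_N$, with positive roots $e_i-e_j$ for $i<j$ and simple roots $\alpha_j=e_j-e_{j+1}$. We write a degree as $\lambda=\sum_jd_j\alpha_j^\vee=(d_1,\dots,d_{N-1})$, and put $d_0=d_N=0$.

\begin{proof}[Proof of Theorem \ref{degree}]
We first prove the upper bound. Suppose $N_{u,v}^{w,\lambda}\ne0$. For $0\le a$ and $a+2\le b\le N$, consider the order ideal $I=\{e_i-e_j\mid a<i<j\le b\}$. Since $\delta_\beta\le2-\langle\beta,\lambda\rangle$, Theorem \ref{main}(1) gives
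$$2\sum_{a<j<b}d_j-(b-a-1)(d_a+d_b)=\sum_{\beta\in I}\langle\beta,\lambda\rangle\le(b-a)(b-a-1).$$
Let $m(a,b)$ be the average of the $d_j$ with $a<j<b$. The inequality becomes
\begin{equation}\label{avg}
d_a+d_b\ge2m(a,b)-(b-a).
\end{equation}

Put $A_b=m(0,b)/b$. Taking $a=0$ in \eqref{avg} gives $d_b\ge b(2A_b-1)$. In particular $A_N\le\frac12$. For $2\le b<N$ we get
$$b(b+1)A_{b+1}=b(b-1)A_b+d_b\ge b(b+1)A_b-b .$$
So $A_b\le A_{b+1}+\frac1{b+1}$, and therefore $A_b\le\frac12+\ln(N/b)$.

Next put $B_t=m(k-t,k+t)$ for $1\le t\le k$. For $t<k$, \eqref{avg} gives
$$(2t+1)B_{t+1}=(2t-1)B_t+d_{k-t}+d_{k+t}\ge(2t+1)B_t-2t .$$
So $B_t\le B_{t+1}+1$. Since $B_1=d_k$ and $B_k=2kA_{2k}$, we conclude that
$$d_k\le2k-1+2k\ln\frac N{2k}.$$

For the lower bound, call a map $f:\mathbb P^1\to F\ell_m$ \emph{rigid} if $H^0(\mathbb P^1,f^*T_{F\ell_m}(-3))=0$. Constant maps are rigid. Given a rigid map $f$ to $F\ell_m$, consider the exact sequence
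$$0\to\cO(-1)\otimes\mathbb C^m\to\cO^{\oplus2m}\to\cO(1)\otimes\mathbb C^m\to0 .$$
Filter the subbundle by the flag of $f$ twisted by $\cO(-1)$, and filter the quotient by a constant flag. This defines a map $\tilde f:\mathbb P^1\to F\ell_{2m}$. The bundle $\tilde f^*T_{F\ell_{2m}}$ has a filtration with quotients $f^*T_{F\ell_m}$, a trivial bundle, and $\cO(2)^{\oplus m^2}$. Hence $\tilde f$ is rigid. For $k\le m$, we have $d_k(\tilde f)=d_k(f)+k$.

Start from a constant map to $F\ell_k$ and apply this construction $r=\lfloor\log_2(N/k)\rfloor$ times. The result is a rigid map to $F\ell_{2^rk}$ with $d_k=rk$. Embed $F\ell_{2^rk}$ in $F\ell_N$ as a fiber of a projection to a partial flag variety. The normal bundle is trivial, so the map stays rigid.

At a rigid map, the evaluation $\ev:\overline M\to X^3$ is unramified. Thus $\ev$ is generically finite onto its image, and $\ev_*[\overline M]\ne0$ in ordinary homology. Some structure constant of this degree is therefore nonzero, and $d(N,k)\ge rk$.
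\end{proof}

\begin{example}\label{five}
Let $X=F\ell_5$ and $\lambda=(2,3,3,2)$, and denote Schubert classes by permutations in one-line notation. We compute
$$N_{w_0,w_0}^{\mathrm{id},\lambda}=\langle54321,54321,54321\rangle_\lambda .$$
Here $\langle\alpha,\lambda\rangle=\delta_\alpha=1$ for every simple root $\alpha$, so the theorem of \cite{LL2} does not apply. Formula \eqref{red} for $\alpha_1$ gives $N_{w_0,w_0}^{\mathrm{id},\lambda}=N_1+N_2+N_3+N_4$, where
\begin{align*}
N_1&=\langle54321,45321,45321\rangle_{(1,3,3,2)},&N_2&=\langle43521,45321,45321\rangle_{(1,2,3,2)},\\
N_3&=\langle42351,45321,45321\rangle_{(1,2,2,2)},&N_4&=\langle41325,45321,45321\rangle_{(1,2,2,1)}.
\end{align*}
Apply \eqref{red} for $\alpha_4$ to $N_2$. All invariants of degree $(1,2,3,1)$ vanish, since this degree pairs to $3$ with $\alpha_3$. One term remains, namely
$$N_2=\langle43152,45312,45312\rangle_{(1,2,2,1)}.$$
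From here only the case $\delta_\alpha=0$ is needed. Using it for the indicated simple roots in turn, we find
\begin{align*}
N_1&=\langle54123,42135,41235\rangle_{(1,1,0,0)}=0&&(\alpha_2,\alpha_3,\alpha_4,\alpha_3,\alpha_2,\alpha_4,\alpha_3),\\
N_2&=\langle13425,41352,14325\rangle_{0}=1&&(\alpha_3,\alpha_2,\alpha_1,\alpha_2,\alpha_3,\alpha_4),\\
N_3&=\langle42135,43251,43512\rangle_{(1,1,1,1)}=0&&(\alpha_4,\alpha_2,\alpha_3),\\
N_4&=\langle14235,41352,14325\rangle_{0}=1&&(\alpha_2,\alpha_3,\alpha_4,\alpha_3,\alpha_2,\alpha_1).
\end{align*}
The two zeros come from $\delta_{\alpha_4}<0$, and the other two values from the classical Pieri rule. Hence $N_{w_0,w_0}^{\mathrm{id},\lambda}=2$.

All numbers $N_{w_0,v'}^{w',0}$ in $H^*(F\ell_5)$ are $0$ or $1$. So the Grassmannian hypothesis in \cite[Theorem 1.2]{LL2} cannot be dropped. In fact, by Knutson's computation \cite{Kn}, every classical structure constant of $F\ell_5$ is $0$ or $1$. This invariant is thus not equal to any of them.
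\end{example}

\end{document}
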